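\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Sym}{Sym}

\title[Maximally symmetric $(3,6,\ldots)$ distributions]{Maximally Symmetric Rank 3 Distributions with 6-Dimensional Square beyond Dimension 8}
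\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58A30, 17B66, 17B70}
\keywords{distributions, Tanaka prolongation, infinitesimal symmetries, maximal class}

\begin{document}

\begin{abstract}
Let $S(n)$ be the largest dimension of the symmetry algebra of a bracket-generating rank $3$ distribution with $6$-dimensional square on an $n$-manifold. Day, Doubrov and Zelenko proved that $S(8)=29$ and conjectured that for $n>8$ the maximum is attained by distributions of maximal class, so that $S(n)=\Fib_{n-1}+n+2$. We prove this formula for $n=9,10,11$ and find all the extremal models. In dimension $11$ there are two, and one is a new distribution of nonmaximal class, obtained from a contraction of $\mathfrak{sl}_3$. For every $n\ge9$ we determine $S(n)$ to within $1$ in terms of a linear problem on rank $2$ symbols, and we prove that $S(n)\le 2^{n-3}+n+2$. For large $n$ we also prove the conjectured bound for symbols close to that of the Fibonacci model.
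\end{abstract}
\maketitle

\section{Introduction}

We determine the most symmetric rank $3$ distributions with $6$-dimensional square in dimensions $9$, $10$ and $11$, and we bound their symmetries in every dimension. The answer in dimension $11$ involves a new model. Consider the graded Lie algebra
\[
\fn^\sharp=\langle X,e_1,F\rangle\oplus\langle e_2,F_1,F_2\rangle\oplus\langle e_3,Z_0\rangle\oplus\langle e_4,Z_1\rangle\oplus\langle Z_2\rangle,
\]
with summands of degrees $-1,\dots,-5$ and nonzero brackets
\begin{gather}
[X,F]=F_1,\qquad [e_1,F]=F_2,\qquad [X,e_i]=(i+1)e_{i+1}\quad(1\le i\le 3),\label{rel1}\\
\begin{gathered}
{}[e_1,e_2]=3Z_0,\quad [e_1,e_3]=2Z_1,\quad [e_1,e_4]=-Z_2,\quad [e_2,e_3]=3Z_2,\\
[X,Z_0]=2Z_1,\quad [X,Z_1]=Z_2.
\end{gathered}\label{rel2}
\end{gather}
Let $\mathfrak E$ be its \emph{flat distribution}, that is, the left-invariant distribution $\fn^\sharp_{-1}$ on the simply connected group. Its small growth vector is $(3,6,8,10,11)$. The \emph{Fibonacci model} $\mathfrak F_n$ is the flat distribution of the algebra with basis $X,e_1,\dots,e_{n-4},F,F_1,F_2$ whose only nonzero brackets are \eqref{rel1}, now with $1\le i\le n-5$.

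Throughout, $D$ is a smooth bracket-generating rank $3$ distribution on a connected $n$-manifold, and $D^2=D+[D,D]$ has rank $6$. We write $\aut(D)$ for its algebra of infinitesimal symmetries and $S(n)$ for the supremum of $\dim\aut(D)$. A point is \emph{regular} if the small growth vector is constant near it. Regular points form an open dense set.

Doubrov and Zelenko showed that for $n\ge7$ the model $\mathfrak F_n$ is maximally symmetric among distributions \emph{of maximal class}\footnote{The definition is recalled in Section \ref{ss:class}.} and has $\Fib_{n-1}+n+2$ symmetries, where $\Fib_1=\Fib_2=1$ \cite{DZ08,DZ16,DZ20}. Day, Doubrov and Zelenko \cite{DDZ} then proved that $S(8)=29$, attained by a $G_2$ model of nonmaximal class. They asked whether the most symmetric distribution for $n>8$ is of maximal or nonmaximal class. On the basis of experiments for $n=9,10$, they conjectured that the maximum is always attained in maximal class, that is,
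\begin{equation}\label{conj}
S(n)=\Fib_{n-1}+n+2\qquad (n>8).
\end{equation}
Each $\aut(D)$ is known to be finite-dimensional \cite{Ta,Kr}; see \cite{DZ26} for recent finiteness theorems. We know of no earlier explicit upper bound for $S(n)$ with $n>8$.

Our main theorem proves \eqref{conj} in the next three dimensions. It also shows that in dimension $11$ the answer to the question of \cite{DDZ} is ``both''.

\begin{theorem}\label{main}
We have $S(9)=32$, $S(10)=46$ and $S(11)=68$.
\begin{enumerate}
\item If $n=9$ or $10$, a distribution attaining the maximum is equivalent to $\mathfrak F_n$ near every regular point.
\item If $n=11$, both $\mathfrak F_{11}$ and $\mathfrak E$ attain the maximum, and any distribution attaining it is equivalent to one of them near every regular point.
\item The distribution $\mathfrak E$ is nowhere of maximal class, and
\[
\aut(\mathfrak E)\cong\big((\mathfrak{gl}_2\ltimes\fb)\oplus\R\big)\ltimes P^*,
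\]
where $\fb$ is an $8$-dimensional two-step nilpotent contraction of $\mathfrak{sl}_3(\R)$ and $P^*$ is an abelian ideal of dimension $55$.
\end{enumerate}
\end{theorem}

In Section \ref{s:red} we attach to each rank $2$ symbol $\fa$ a module $P(\fa)$ with two generators and three relations. Let $\kappa_d$ be the largest dimension of $P(\fa)$ with $\dim\fa=d$. These numbers govern the problem in all dimensions.

\begin{theorem}\label{general}
For every $n\ge9$,
\[
\kappa_{n-3}+n+1\le S(n)\le\kappa_{n-3}+n+2\qquad\text{and}\qquad \Fib_{n-1}\le\kappa_{n-3}\le2^{n-3}.
\]
In particular, $S(n)\le2^{n-3}+n+2$.
\end{theorem}

Thus $S(n)$ grows exponentially, at a rate between the golden ratio and $2$. The bound $2^{n-3}$ is proved in Section \ref{s:frob} by reduction to characteristic $2$. In Sections \ref{s:low} and \ref{s:model} we compute $\kappa_d$ for $d\le8$ and prove both theorems. No computer calculation is used.

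The symbol of $\mathfrak F_n$ satisfies $(\ad X)^{n-5}e_1\ne0$. In Section \ref{s:long} we show that a counterexample to \eqref{conj} in high dimension must be far from having this property.

\begin{theorem}\label{long}
Let $n$ be sufficiently large. Suppose that the Tanaka symbol of $D$ at a regular point $x$ has elements $v,w$ of degree $-1$ with $(\ad v)^kw\neq0$ for some $k\ge\frac{19}{20}n$. Then $\dim\aut(D)\le\Fib_{n-1}+n+2$, and equality holds only if $D$ is equivalent to $\mathfrak F_n$ near $x$.
\end{theorem}

We do not prove \eqref{conj} for $n\ge12$. By Theorem \ref{general}, it holds for $n=d+3$ if $\kappa_d=\Fib_{d+2}$ and fails if $\kappa_d\ge\Fib_{d+2}+2$.

\section{Reduction to a Linear Problem}\label{s:red}

\subsection{Passing to the Tanaka Symbol}
The symbol $\fn$ of $D$ at a regular point is a negatively graded Lie algebra generated by $\fn_{-1}$, with $\dim\fn_{-1}=3$ and $\fn_{-2}\cong\Lambda^2\fn_{-1}$. Its Tanaka prolongation $\fg(\fn)$ is the largest graded Lie algebra with negative part $\fn$ that is \emph{transitive}: no nonzero element of nonnegative degree commutes with $\fn_{-1}$. No nonzero derivation of degree $0$ vanishes on $\fn_{-2}$. Hence, by \cite{Ta}, $\fg(\fn)$ is finite-dimensional and is the symmetry algebra of the flat distribution.

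\begin{prop}\label{tanaka}
If $\fn$ is the symbol of $D$ at a regular point $x$, then $\dim\aut(D)\le\dim\fg(\fn)$. If equality holds, $D$ is equivalent near $x$ to the flat distribution of $\fn$.
\end{prop}

\begin{proof}
We first show that a symmetry $v$ vanishes identically if the interior $O$ of its zero set is nonempty. On the connected manifold $D^\perp\setminus(D^2)^\perp$, with projection $\pi$, let $\mathcal V$ be the vertical distribution and let $\mathcal C$ be the kernel of the restricted symplectic form. Then $\mathcal C$ is a line distribution and $\mathcal C+\mathcal V+[\mathcal C,\mathcal V]=\pi^*D$ \cite{DZ08}. The function $\lambda\mapsto\lambda(v)$ is linear on fibers. It is constant along $\mathcal C$, because its Hamiltonian field is tangent to $D^\perp$. So if an integral curve of $\mathcal C$ joins a point over $O$ to a point over $y$, then $v$ is a section of $D$ near $y$. A symmetry tangent to $D$ is zero, since $\Lambda^2D\to D^2/D$ is injective. Thus $\pi^{-1}(O)$ is saturated by $\mathcal C$ and $\mathcal V$, and Chow's theorem shows that $O$ is the whole manifold.

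We may therefore restrict to a connected neighborhood of $x$ consisting of regular points. Kruglikov \cite{Kr} proves that, when all points are regular and all prolongations are finite-dimensional, $\aut(D)$ has a filtration at $x$ whose associated graded algebra embeds in $\fg(\fn)$. This gives the inequality. In the case of equality the grading element lifts to $\aut(D)$, and its eigenspaces identify $\aut(D)$ with $\fg(\fn)$. Then $\fn$ acts locally simply transitively near $x$, with $\fn_{-1}$ corresponding to $D(x)$, so $D$ is flat there.
\end{proof}

\subsection{The Module of a Rank 2 Symbol}
A \emph{rank $2$ symbol} is a real negatively graded Lie algebra $\fa$ of finite dimension $d\ge3$, generated by $\fa_{-1}=\langle X,Y\rangle$. Let $P(\fa)$ be the $\fa$-module with generators $\alpha,\beta$ and relations
\begin{equation}\label{killing}
Y\alpha=0,\qquad X\beta=0,\qquad X\alpha=Y\beta.
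\end{equation}
It does not depend on the basis, being the quotient of $U(\fa)\otimes\fa_{-1}$ by the submodule generated by $\Sym^2\fa_{-1}$. Put
\[
\kappa(\fa)=\dim P(\fa),\qquad \kappa_d=\sup\{\kappa(\fa):\dim\fa=d\}.
\]
Let $L=\langle F,F_1,F_2\rangle$ be the graded $\fa$-module with $\deg F=-1$, $XF=F_1$, $YF=F_2$ and $XF_i=YF_i=0$. Set $\fn(\fa)=\fa\ltimes L$. We grade the dual module $P(\fa)^*$ so that its lowest degree is $-2$. Its negative part is then $L$.

\begin{lemma}\label{universal}
Let $M$ be a graded $\fa$-module with negative part $L$, in which no nonzero element of nonnegative degree is killed by $\fa_{-1}$. Then $\dim M\le\kappa(\fa)$.
\end{lemma}

\begin{proof}
The graded dual of $M$ is generated by the basis $\alpha,\beta$ dual to $F_1,F_2$, and this basis satisfies \eqref{killing}.
\end{proof}

Call $\fa$ \emph{triangular} if, for some basis $X,Y$, every endomorphism of $\fa_{-1}$ preserving $\R Y$ extends to a derivation of $\fa$.

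\subsection{The Structure of the Prolongation}

\begin{prop}\label{structure}
Let $\fn$ be a symbol of dimension $n$ with $\dim\fn_{-1}=\dim\fn_{-2}=3$, and let $\fg=\fg(\fn)$. Either $\dim\fg\le2n+9$, or there is a nonzero $F\in\fn_{-1}$ with the following property. If $I$ is the ideal of $\fn$ generated by $F$, then the rank $2$ symbol $\fa=\fn/I$, of dimension $d\le n-3$, satisfies one of these conditions:
\begin{enumerate}
\item[(A)] $\dim\fg\le\kappa(\fa)+n+2+(n-3-d)$, with equality only if $\fa$ is triangular;
\item[(B)] $\dim\fg\le\kappa(\fa)+n+2+d$, where $d\le6$ and $(n,d)\ne(9,6)$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\fg$ contains the grading element, all its ideals are graded. By transitivity, an ideal with no component of degree $-1$ lies in $\fg_{\le-2}$. Let $\mathfrak r$ be the radical, $\fs=\fg/\mathfrak r$ and $\fu=[\fg,\mathfrak r]$. The ideal $\fu$ acts nilpotently on $\fg$, and $\fu_j=\mathfrak r_j$ for $j\neq0$. The Killing form pairs $\fs_j$ with $\fs_{-j}$, so
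\begin{equation}\label{count}
\dim\fg=n+\dim\fg_0+\dim\fs_-+\dim\fu_+ .
\end{equation}
Here the subscripts $\pm$ denote the positive and negative parts. If $\fu_+=0$, this gives $\dim\fg\le2n+9$. So assume $\fu_+\ne0$, which forces $\fu_{-1}\ne0$.

Let $W$ be the last term of the lower central series of $\fu$ with $W_{-1}\neq0$. Then $[\fu,W]\subset\fg_{\le-2}$. In particular, $\fu_{\ge0}$ commutes with $W_{-1}$, so $W_{-1}\ne\fg_{-1}$. For $X\in\fg_{-1}$, $w\in W_{-1}$ and $v\in\fu_j$ with $j\ge0$, we claim that
\begin{equation}\label{string}
[v,(\ad X)^{j+1}w]=(-1)^{j+1}[(\ad X)^{j+1}v,w].
\end{equation}
Indeed, $[(\ad X)^iv,(\ad X)^{j-i}w]$ has degree $-1$ and hence vanishes for $0\le i\le j$. Applying $\ad X$ to these identities gives \eqref{string}.

\smallskip
\textbf{The case $\dim W_{-1}=2$.} Choose $X\in\fg_{-1}\setminus W_{-1}$. By transitivity $\ad X$ is injective on $\fu_{\ge0}$, and by nilpotency $[X,\fu_0]\subset W_{-1}$. So $(\ad X)^{j+1}$ embeds $\fu_j$ in $W_{-1}$. By \eqref{string}, $\fu_j$ embeds in the space of linear maps from $(\ad X)^{j+1}W_{-1}$ to the line $[W_{-1},W_{-1}]$. Hence $\dim\fu_j\le\dim\fn_{-j-2}$ and $\dim\fu_+\le n-6$. Also $\dim\fs_-\le1$, so \eqref{count} gives $\dim\fg\le2n+4$.

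\smallskip
\textbf{The case $W_{-1}=\R F$.} The algebra $\fg_0$ preserves $\R F$. Let $\fq\subset\mathfrak{gl}(\fa_{-1})$ be its image, which consists of derivations of $\fa$. Define $\fv_{-1}=\R F$ and
\begin{align*}
\fv_0&=\{v\in\fg_0:[v,F]=0,\ [\fg_{-1},v]\subset\R F\},\\
\fv_j&=\{v\in\fu_j:[\fg_{-1},v]\subset\fv_{j-1}\}\qquad(j\ge1).
\end{align*}
The element $F$ acts trivially on the $\fn$-module $(I+\fv_{\ge0})/I_{\le-3}$. This is therefore an $\fa$-module, and Lemma \ref{universal} gives $\dim\fv_{\ge0}\le\kappa(\fa)-3$. Since $\dim\fg_0/\fv_0\le1+\dim\fq$, we obtain
\begin{equation}\label{count2}
\dim\fg\le\kappa(\fa)+n-2+\dim\fq+\dim\fs_-+\sum_{j\ge1}\dim\fu_j/\fv_j .
\end{equation}
By induction on the degree, if an ideal of $\fg$ lies in $\fu$ and its component of degree $-1$ lies in $\R F$, then its component of degree $j\ge0$ lies in $\fv_j$.

\smallskip
\emph{Suppose that $\fu_{-1}\ne\R F$.} Let $W'$ be the last term of the lower central series of $\fu$ with $W'_{-1}\not\subset\R F$. Choose a basis $X,Y,F$ of $\fg_{-1}$ with $Y\in W'$. The preceding observation, applied to $[\fu,W']$, gives $[Y,\fu_j]\subset\fv_{j-1}$ for $j\ge0$. Thus $v\in\fu_j$ lies in $\fv_j$ exactly when $[X,v]\in\fv_{j-1}$. Moreover, $[X,\fu_0]\subset\langle Y,F\rangle$ by nilpotency. So for $j\ge1$ the map $(\ad X)^{j+1}$ embeds $\fu_j/\fv_j$ in the line $\langle Y,F\rangle/\R F$. If $\fu_j\ne\fv_j$, then \eqref{string} with $w=F$ shows that $(\ad X)^{j+1}F\ne0$. Hence the sum in \eqref{count2} is at most $\dim I_{\le-3}=n-3-d$.

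If $\fs_-=0$, then $\dim\fq\le4$. Otherwise $\dim\fs_-=1$ and $\fq$ preserves the line $\fu_{-1}/\R F$, so $\dim\fq\le3$. In both cases $\dim\fq+\dim\fs_-\le4$, with equality only if $\fq$ contains the stabilizer of a line. This proves (A).

\smallskip
\emph{Suppose that $\fu_{-1}=\R F$.} Now the sum in \eqref{count2} vanishes. A fully reducible group of automorphisms preserves some Levi subalgebra \cite{Mo}, so we may regard $\fs$ as a graded subalgebra of $\fg$. Then $\fn=\fs_-\oplus I$, $I=\fu_-$ and $\fa\cong\fs_-$. The inequality in (B) follows from \eqref{count2}.

The kernel of the action of $\fs_0$ on $\fs_{-1}$ commutes with $\fs_-$, and hence with $\fs_+$. It is thus a semisimple ideal of $\fs$, so it kills $F$ and vanishes by transitivity. Therefore $\fs\otimes\mathbb C$ has rank at most $2$. This gives $d\le6$, with equality only if $\fs_-\otimes\mathbb C$ is a maximal nilpotent subalgebra of $G_2$. Suppose that $(n,d)=(9,6)$, so that $\fu_{\le-3}=0$. Decompose $\fu\otimes\mathbb C$ into graded irreducible $\fs$-modules. The summand containing $F$ contains the plane $[\fs_{-1},F]$, which is killed by $\fs_-$. This contradicts the uniqueness of the lowest weight line, and (B) follows.
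\end{proof}

\section{Triangular Symbols}\label{s:tri}

\subsection{Degeneration}
Let $m(\fa)$ be the least $m$ such that $(\ad v)^mw=0$ for all $v,w\in\fa_{-1}$. The next lemma is a Lie algebra version of Galligo's theorem on generic initial ideals \cite{Ga}.

\begin{lemma}\label{degenerate}
For every rank $2$ symbol $\fa$ there is a triangular symbol $\fa_0$ of the same dimension with $m(\fa_0)=m(\fa)$ and $\kappa(\fa_0)\ge\kappa(\fa)$.
\end{lemma}

\begin{proof}
Write $\fa=\ff/R$, where $\ff$ is free on $X,Y$. Working modulo $\ff_{<-d}\subset R$, let $\varrho$ be a Pl\"ucker vector of $R$. For a generic basis $X,Y$, the vector $\varrho$ has a nonzero component $\varrho_0$ in the highest $Y$-degree occurring in the $GL_2$-module that it generates. The derivation $X\mapsto Y$, $Y\mapsto0$ kills $\varrho_0$.

Now $\varrho_0$ is the Pl\"ucker vector of the limit $R_0$ of $R$ under rescaling of $Y$. This limit is the bigraded ideal spanned by the components of highest $Y$-degree of the homogeneous elements of $R$. Hence $\fa_0=\ff/R_0$ is triangular. In each degree, the dimension of $P(\ff/R)=P(\ff)/RP(\ff)$ is upper semicontinuous in $R$, so $\kappa(\fa_0)\ge\kappa(\fa)$.

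Finally, let $m=m(\fa)$. The elements $(\ad v)^mw$ span a $GL_2$-invariant subspace of $R$, so they lie in $R_0$. The element $(\ad X)^{m-1}Y$ is not in $R$ for a generic basis. It spans the part of lowest $Y$-degree in $\ff_{-m}$, so it is not in $R_0$ either.
\end{proof}

\subsection{A Cyclic Presentation}
Let $\fa$ be triangular and $m=m(\fa)$. Adjoin the derivation $e_0$ with $[X,e_0]=Y$ and $[Y,e_0]=0$, and call the resulting Lie algebra $\hat\fa$. Put
\[
e_i=\frac{(\ad X)^ie_0}{i!},\qquad E(t)=e^{t\ad X}e_0=\sum_{i=0}^m t^ie_i,\qquad V=\langle e_0,\dots,e_m\rangle.
\]
Here $e_1=Y$ and $\dim V=m+1$. The subalgebra $\fb$ generated by $V$ has dimension $d$, and $\hat\fa=\R X\ltimes\fb$. It has a second grading $\fb=\fb^1\oplus\fb^2\oplus\cdots$ by $Y$-degree, with $\fb^1=V$. Set
\[
\delta=\dim[\fb,\fb]=d-m-1 .
\]
From $[e_0,e_1]=0$ we get $[E(t),E'(t)]=0$. By antisymmetry it follows that
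\begin{equation}\label{Z}
[E(t),E(s)]=(t-s)^3Z(t,s),
\end{equation}
where $Z$ is a symmetric polynomial of degree at most $m-3$ in each variable. Its coefficients span $\fb^2$.

\begin{lemma}\label{cyclic}
The action of $\fa$ on $P=P(\fa)$ extends to $\hat\fa$ with $e_0\beta=\alpha$. As a $\fb$-module, $P$ is generated by $\beta$, with defining relations $E(t)^2\beta=0$ for all $t$.
\end{lemma}

\begin{proof}
Consider the $\hat\fa$-module generated by $\beta$ with relations $e_0^2\beta=0$ and $X\beta=0$. The first relation alone gives the free $U(\fa)$-module on $\beta$ and $\alpha=e_0\beta$. In it,
\[
e_0X\beta=X\alpha-Y\beta,\qquad e_0^2X\beta=-2Y\alpha,\qquad e_0^3X\beta=0,
\]
so the second relation gives $P$. Imposing the second relation first, we get $U(\fb)$, on which $X$ acts by $\ad X$. The submodule generated by $e_0^2$ is then the left ideal generated by the elements $E(t)^2$.
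\end{proof}

\begin{lemma}\label{lower}
Let $\fa$ be triangular and $n=d+3$. Then $\dim\fg(\fn(\fa))\ge\kappa(\fa)+n+1$. Suppose in addition that $\ad X$ belongs to an $\mathfrak{sl}_2$ of derivations of $\fb$ acting irreducibly on $V$. Then $\dim\fg(\fn(\fa))\ge\kappa(\fa)+n+2$.
\end{lemma}

\begin{proof}
Let $\mathfrak k$ be the algebra of derivations of $\fb$ spanned by $\ad X$ and the two gradings. Under the additional hypothesis, enlarge it to $\mathfrak{gl}_2$ by an element of degree $1$. The algebra $\mathfrak k$ preserves the span of the $E(t)^2$, so $\mathfrak k\ltimes\fb$ acts on $P$. Letting $\R$ act by scalars, we form the graded Lie algebra
\begin{equation}\label{model}
\big((\mathfrak k\ltimes\fb)\oplus\R\big)\ltimes P^* .
\end{equation}
Its negative part is $\fn(\fa)$, and its dimension is $\dim\mathfrak k+d+1+\kappa(\fa)$. It remains to check transitivity. No nonzero element of $P^*_{\ge0}$ is killed by $X$ and $Y$, because $\alpha$ and $\beta$ generate $P$. The two gradings, $e_0$ and the scalars act on $\langle X,Y,F\rangle$ by linearly independent maps. The element of degree $1$ in $\mathfrak{gl}_2$ does not commute with $X$.
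\end{proof}

In particular, $\kappa(\fa)$ is finite.

\subsection{The Functional Realization}\label{ss:functional}
We use the following device of Feigin and Stoyanovsky \cite{FS}. Let $\cZ$ be a vector space, and consider a bigraded quotient algebra of $\Sym(\cZ)\otimes\Sym(V)$ in which $E(t)^2=0$. A linear functional $\varphi$ on its component of bidegree $(j,r)$ is determined by
\[
p(t_1,\dots,t_r;\zeta)=\varphi\big(\zeta^jE(t_1)\cdots E(t_r)\big),\qquad\zeta\in\cZ .
\]
This polynomial is symmetric in the $t_i$, has degree at most $m$ in each, and vanishes when two of them coincide. Hence
\begin{equation}\label{q}
p=q\prod_{i<l}(t_i-t_l)^2,\qquad q\text{ symmetric of degree at most }m+2-2r\text{ in each }t_i .
\end{equation}
For $\cZ=0$ and no further relations, every such $q$ occurs. So for abelian $\fb$,
\begin{equation}\label{fib}
\kappa(\fa)=\sum_r\binom{m+2-r}{r}=\Fib_{m+3}=\Fib_{d+2}.
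\end{equation}
In this case $\fn(\fa)$ is the symbol of $\mathfrak F_{d+3}$, and \eqref{model} recovers the symmetries found in \cite{DZ20}.

\section{The Exponential Bound}\label{s:frob}

The dual of the module in the next proposition consists of functions that are affine along a generating set of left-invariant directions. Such spaces are known to be finite-dimensional \cite{AL}. Our proof of the explicit bound is modeled on Steinberg's tensor product theorem \cite{St}.

\begin{prop}\label{frobenius}
Let $\fb$ be a positively graded Lie algebra of dimension $d$, generated by elements $y_1,\dots,y_N$ of degree $1$. Then $Q=U(\fb)/\sum_iU(\fb)y_i^2$ has dimension at most $2^d$.
\end{prop}

\begin{proof}
Complexify, and choose a valuation ring $\mathcal O$ of $\mathbb C$ in which $2$ is not invertible. Its residue field $k$ is algebraically closed of characteristic $2$. Let $U_{\mathcal O}\subset U(\fb)$ be the $\mathcal O$-subalgebra generated by the divided powers $y_i^{(j)}=y_i^j/j!$. Its graded pieces are finitely generated and torsion-free, hence free, and they span $U(\fb)$.

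The coproduct preserves $U_{\mathcal O}$. So the graded dual $A$ of $U_{\mathcal O}\otimes k$ is a commutative $k$-algebra with Hilbert series
\[
H(x)=\prod_{l=1}^d(1-x^{w_l})^{-1},
\]
where the $w_l$ are the degrees of a homogeneous basis of $\fb$. The action $(uf)(u')=f(u'u)$ satisfies
\[
y^{(j)}(fg)=\sum_{l=0}^j(y^{(l)}f)(y^{(j-l)}g)\qquad(y=y_1,\dots,y_N).
\]
The functionals on $Q$ that are integral on $U_{\mathcal O}$ form, in each degree, a saturated submodule and hence a direct summand of the dual lattice. Their reductions form a graded subspace $K\subset A$ with the same Hilbert series $H_Q$ as $Q$. For $f\in K$ we have $y^{(j)}f=0$ whenever $j\ge2$.

In characteristic $2$ we have $y^{(2j)}(g^2)=(y^{(j)}g)^2$ and $y^{(2j+1)}(g^2)=0$. Therefore
\begin{equation}\label{frob}
y^{(2j)}(fg^2)=f\cdot(y^{(j)}g)^2\qquad(f\in K,\ g\in A).
\end{equation}
Suppose that $\sum f_\nu g_\nu^2=0$, where the $f_\nu\in K$ are linearly independent and the $g_\nu\in A$ are not all zero. Choose a word $u$ in the divided powers, of the highest degree occurring in the $g_\nu$, such that the constants $ug_\nu$ are not all zero. Apply the word obtained from $u$ by doubling all exponents. By \eqref{frob} we get $\sum f_\nu(ug_\nu)^2=0$, a contradiction.

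Since $k$ is perfect, it follows that $H_Q(x)H(x^2)\le H(x)$ coefficientwise. Thus $H_Q(x)\le\prod_l(1+x^{w_l})$ for $0<x<1$. Now let $x\to1$.
\end{proof}

\begin{prop}\label{kappa}
For $d\ge3$ we have $\Fib_{d+2}\le\kappa_d\le2^d$ and $\kappa_{d+1}>\kappa_d$.
\end{prop}

\begin{proof}
The lower bound is \eqref{fib}. For the upper bound, use Lemmas \ref{degenerate} and \ref{cyclic}, and apply Proposition \ref{frobenius} to $m+1$ distinct values of $E(t)$.

For the last claim, choose a triangular $\fa=\ff/R$ attaining $\kappa_d$. The triangular matrices preserve a hyperplane in $R/[\ff,R]$. This hyperplane defines a triangular symbol $\tilde\fa$ of dimension $d+1$ with $\tilde\fa/\R z=\fa$, and $P(\fa)=P(\tilde\fa)/zP(\tilde\fa)$. It suffices to show that $z\beta\ne0$ in $P(\tilde\fa)$. Let $h$ be the derivation of $\tilde\fb$ given by the $Y$-degree. In the adjoint module of $\R h\ltimes\tilde\fb$, the vector $h$ is killed by every $E(t)^2$ but not by $z$. So the claim follows from Lemma \ref{cyclic}.
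\end{proof}

\section{Rank 2 Symbols of Dimension at Most 8}\label{s:low}

In this section $\fa$ is triangular. If $m=4$, then \eqref{Z} reads
\begin{equation}\label{m4}
Z(t,s)=Z_0+(t+s)Z_1+tsZ_2,\qquad[X,Z_0]=2Z_1,\quad[X,Z_1]=Z_2,
\end{equation}
with $\deg Z_i=-3-i$. Let $\fa^\sharp$ be the symbol for which $m=4$, the $Z_i$ are independent, and $\fb^3=0$. Expanding \eqref{Z} gives \eqref{rel2}, so $\fn(\fa^\sharp)=\fn^\sharp$.

\subsection{The Two-Step Case}

\begin{lemma}\label{twostep}
Suppose that $\fb^3=0$.
\begin{enumerate}
\item If $\delta=1$, then $\kappa(\fa)\le\Fib_{m+3}+m+3$.
\item If $\delta=2$, then $\kappa(\fa)\le\Fib_{m+3}+2m+7+\binom{m-1}{2}$.
\item If $\fa=\fa^\sharp$, then $\kappa(\fa)\le55$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\cZ=\fb^2$, $x=E(t)$, $y=E(s)$ and $z=[x,y]$. Since $[x^2,y^2]=2z(2yx+z)$, we have $z(2yx+z)\beta=0$. Applying $x$ gives $z^2x\beta=0$, and these two identities give $z^3\beta=0$.

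The module $\bigoplus_j\cZ^jP/\cZ^{j+1}P$ is a bigraded quotient of $\Sym(\cZ)\otimes\Sym(V)$. In it,
\[
E(t)^2=0,\qquad Z(t,s)E(t)E(s)=0,\qquad Z(t,s)^2E(t)=0,\qquad Z(t,s)^3=0 .
\]
Write $\partial_\zeta$ for the derivative along $\zeta\in\cZ$. The polynomials $q$ of \eqref{q} then satisfy
\begin{equation}\label{wheel}
\partial_{Z(t_1,t_2)}q=0\ \ (r\ge2),\qquad\partial^2_{Z(t_1,s)}q=0\ \ (r\ge1),\qquad\partial^3_{Z(t,s)}q=0 .
\end{equation}
The components with $j=0$ contribute at most $\Fib_{m+3}$. We claim that the others have at most the following dimensions, and that those not listed vanish:
\[
\begin{array}{c|cccccc}
(j,r)&(1,0)&(1,1)&(1,2)&(2,0)&(2,1)&(2,2)\\ \hline
\delta=1&1&m+1&0&1&0&0\\
\delta=2&2&2(m+1)&\binom{m-1}{2}&3&0&0\\
\fa^\sharp&3&15&8&6&9&1
\end{array}
\]
The columns $(1,0)$, $(1,1)$ and $(2,0)$ are the trivial bounds. The row $\delta=1$ is immediate from \eqref{wheel}.

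Let $\delta=2$. The point $[Z(t,s)]\in\mathbb P^1$ is nonconstant and symmetric, so it depends on each variable. Thus \eqref{wheel} kills the components with $j\ge3$, those with $j=2$, $r\ge1$, and those with $j=1$, $r\ge3$. Dividing $Z$ by the greatest common divisor of its two components gives a nonconstant symmetric polynomial $(f_0,f_1)$. In bidegree $(1,2)$ we must have $q=c\cdot(f_1,-f_0)$, where $c$ is a symmetric polynomial of degree at most $m-3$ in each variable. This gives $\binom{m-1}2$.

Let $\fa=\fa^\sharp$, so that $r\le3$. The points $[Z(t,s)]$ are Zariski dense in $\mathbb P^2$, which kills $j\ge3$. In bidegree $(1,2)$, $q$ is a triple of polynomials of degree at most $2$ in $\sigma_1=t_1+t_2$ and $\sigma_2=t_1t_2$, with $q_0+\sigma_1q_1+\sigma_2q_2=0$. Such triples form a space of dimension $18-10=8$. In bidegree $(1,3)$, $q$ is independent of the $t_i$ and hence zero.

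For $j=2$, the quadratic form $q$ vanishes on each plane $\langle Z_0+t_iZ_1,\,Z_1+t_iZ_2\rangle$. So it is divisible by each of the linear forms $t_i^2\zeta_0-t_i\zeta_1+\zeta_2$, where $\zeta_0,\zeta_1,\zeta_2$ are the coordinates on $\cZ$. By the degree bound in \eqref{q}, this leaves dimensions $9$, $1$ and $0$ for $r=1,2,3$.
\end{proof}

\subsection{The Remaining Cases}

\begin{lemma}\label{onedim}
If $\dim\fb^2=1$, then $\fb^3=0$.
\end{lemma}

\begin{proof}
Write $[E(t),E(s)]=\omega(t,s)z$, and let $\lambda(u)$ be a coordinate of $[E(u),z]$. The Jacobi identity gives
\[
\omega(t,s)\lambda(u)+\omega(s,u)\lambda(t)+\omega(u,t)\lambda(s)=0 .
\]
Differentiating in $s$ at $s=t$ and using \eqref{Z}, we get $\lambda(t)\,\partial_t\omega(t,u)=\lambda'(t)\,\omega(t,u)$. If $\lambda\ne0$, then $\omega(t,u)=\lambda(t)\mu(u)$ for some $\mu$. As $\omega(t,t)=0$, this forces $\omega=0$, a contradiction.
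\end{proof}

\begin{lemma}\label{threestep}
If $m=4$, $\delta=3$ and $\fb^3\ne0$, then $\kappa(\fa)\le54$.
\end{lemma}

\begin{proof}
By Lemma \ref{onedim}, $\dim\fb^2=2$ and $\fb^3=\R T$. So $Z_2=0$ in \eqref{m4}, and $T$ is central in $\hat\fa$. The polynomial $[E(u),Z(t,s)]$ is affine in $t+s$ and invariant under simultaneous translation of $u,t,s$. It therefore equals $\big(c'+c(t+s-2u)\big)T$ for some constants $c,c'$. The Jacobi identity gives $3c'(t-s)(s-u)(u-t)=0$. Thus $c'=0$, and $T$ is a multiple of $[Y,Z_0]$, of degree $-4$.

So $\fa$ has depth $4$ and dimension $8$, and it is the free nilpotent algebra of step $4$. Consequently $X\leftrightarrow Y$, $\alpha\leftrightarrow\beta$ defines an involution of $\fa$ and $P$. It sends $e_3$ and $e_4$ to nonzero multiples of $Z_0$ and $T$. The two leading coefficients of $E(t)^2\beta=0$ are $e_4^2\beta=0$ and $e_3e_4\beta=0$. Applying the involution, we find
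\[
T^2\alpha=0,\qquad Z_0T\alpha=0 .
\]
The first relation shows that $T^2\beta$ is killed by $X$ and $e_0$, so $\dim T^2P\le1$. By Lemma \ref{twostep}(2), $\dim P/TP\le31$.

The module $TP/T^2P$ is a quotient of $P/TP$ with generator $T\beta$. Applying $e^{tX}$ to the second relation gives $Z(t,t)E(t)T\beta=0$. This adds the condition $\partial_{Z(t_1,t_1)}q=0$ to \eqref{wheel}, where $Z(t,t)=Z_0+2tZ_1$. The entry $(1,1)$ of the table drops from $10$ to $4$, and the entry $(1,2)$ drops from $3$ to $0$. Hence $\dim TP/T^2P\le22$, and $\dim P\le31+22+1$.
\end{proof}

\begin{prop}\label{small}
We have $\kappa_3=5$, $\kappa_4=8$, $\kappa_5\le14$, $\kappa_6=21$, $\kappa_7=34$ and $\kappa_8=55$. For $6\le d\le8$, a triangular symbol $\fa$ attains $\kappa_d$ only if $\fb$ is abelian or $\fa=\fa^\sharp$.
\end{prop}

\begin{proof}
By Lemma \ref{degenerate} we need only consider triangular symbols, and \eqref{fib} covers $\delta=0$. By \eqref{Z} and Lemma \ref{onedim}, $m\le2$ implies $\delta=0$, and $m=3$ implies $\delta\le1$. Also, $\delta\le2$ implies $\fb^3=0$. So the following list of nonabelian cases is complete:
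\[
\begin{array}{c|c|c|cc|cccc}
d&5&6&7&7&8&8&8&8\\
(m,\delta)&(3,1)&(4,1)&(5,1)&(4,2)&(6,1)&(5,2)&(4,3),\ \fb^3\ne0&\fa^\sharp\\ \hline
\kappa(\fa)\le&14&20&29&31&43&44&54&55
\end{array}
\]
The bounds come from Lemmas \ref{twostep} and \ref{threestep}.
\end{proof}

\section{A (3,11) Distribution of Nonmaximal Class}\label{s:model}

\subsection{A Contraction of $\mathfrak{sl}_3$}

\begin{prop}\label{fiftyfive}
We have $\kappa(\fa^\sharp)=55$, and $\fa^\sharp$ satisfies the additional hypothesis of Lemma \ref{lower}.
\end{prop}

\begin{proof}
Let $u(t)=u_0+tu_1+t^2u_2$, where $u_0,u_1,u_2$ is a basis of $\R^3$. Give $\R^3$ the scalar product with $\langle u(t),u(s)\rangle=(t-s)^2$. Translation in $t$ is generated by an element $X\in\mathfrak{so}(1,2)$. The endomorphisms $E(t)=u(t)\langle u(t),\cdot\,\rangle$ span the $5$-dimensional space $V$ of traceless self-adjoint maps, and $\mathfrak{sl}_3=V\oplus\mathfrak{so}(1,2)$. Identifying $\mathfrak{so}(1,2)$ with $\Lambda^2\R^3$, we compute
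\[
[E(t),E(s)]=(t-s)^2\,u(t)\wedge u(s)=-(t-s)^3\big(u_0\wedge u_1+(t+s)\,u_0\wedge u_2+ts\,u_1\wedge u_2\big).
\]
Filter $\mathfrak{sl}_3$ and its enveloping algebra by the length of words in $V$. By \eqref{m4}, the associated graded Lie algebra is the algebra $\fb$ of $\fa^\sharp$. The required $\mathfrak{sl}_2$ of derivations is $\mathfrak{so}(1,2)$.

If an $\mathfrak{sl}_3$-module is generated by a vector killed by all $E(t)^2$, then its associated graded module is a quotient of $P(\fa^\sharp)$ by Lemma \ref{cyclic}. The following vectors are killed by all $E(t)^2$:
\begin{itemize}
\item every vector of the trivial module, of $\R^3$ and of $(\R^3)^*$, because $E(t)^2=0$ as a matrix;
\item the $\mathfrak{so}(1,2)$-invariant vectors in $\Sym^2\R^3$ and $\Sym^2(\R^3)^*$, because $u(t)$ is null;
\item every $A\in\mathfrak{so}(1,2)$ in the adjoint module, because $(\ad E)^2A=-2\langle u,Au\rangle E=0$.
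\end{itemize}
These six modules are absolutely irreducible and pairwise nonisomorphic. Take one copy of each module for each element of a basis of the listed vectors in it. By the density theorem, the tuple of these basis vectors generates the whole direct sum. Its dimension is
\[
1+3\cdot3+3\cdot3+6+6+3\cdot8=55 .
\]
The opposite inequality is Lemma \ref{twostep}(3).
\end{proof}

\subsection{Nonmaximality of Class}\label{ss:class}
On $D^\perp\setminus(D^2)^\perp$ put $\mathcal J^{(0)}=\pi^*D$ and $\mathcal J^{(-i-1)}=\mathcal J^{(-i)}+[\mathcal C,\mathcal J^{(-i)}]$. The distribution $D$ is \emph{of maximal class} at a point if, for a generic covector $\lambda$ over it, some $\mathcal J^{(-i)}(\lambda)$ projects onto the hyperplane $\ker\lambda$ \cite{DZ08,DDZ}.

\begin{prop}\label{class}
The distribution $\mathfrak E$ is nowhere of maximal class.
\end{prop}

\begin{proof}
Let $u_1,u_2,u_3$ be the Hamiltonians of the left-invariant fields $F,X,Y$, and let $u_{ij}$ be those of their brackets. By \cite[Lemma 1]{DZ08}, $\mathcal C$ is spanned by $C=u_{23}\vec u_1+u_{31}\vec u_2+u_{12}\vec u_3$. Since $F_1$ and $F_2$ are central, $u_{12}$ and $u_{31}$ are first integrals of $C$.

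For a vector field $\zeta$ on $\mathfrak E^\perp$, let $\bar\zeta$ be its projection to the group, regarded by left translation as a function with values in $\fn^\sharp/L=\fa^\sharp$. Then $v=\bar C=u_{31}X+u_{12}Y$ is constant along $C$, and
\[
\overline{[C,\zeta]}=C(\bar\zeta)-\zeta(v)+[v,\bar\zeta].
\]
By induction, for each section $\zeta$ of $\mathcal J^{(-i)}$ the function $\bar\zeta$ is a combination, with smooth coefficients, of the functions $(\ad v)^jX$ and $(\ad v)^jY$ with $j\ge0$. Since $m(\fa^\sharp)=4$, these span a space of dimension at most $5$ at each point. So the projection of $\mathcal J^{(-i)}(\lambda)$ has dimension at most $8$, while $\dim\ker\lambda=10$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{general}}
Let $n\ge9$, and let $\fn$ be the symbol of $D$ at a regular point. By Proposition \ref{small}, alternative (B) of Proposition \ref{structure} gives $\dim\fg(\fn)\le n+21$ if $d\le5$. If $d=6$, it gives $\dim\fg(\fn)\le n+29$, and then $n\ge10$. These bounds, and also $2n+9$, are smaller than $\Fib_{n-1}+n+2$. Hence
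\begin{equation}\label{onlyA}
\dim\fg(\fn)\ge\Fib_{n-1}+n+2\quad\text{implies alternative (A).}
\end{equation}
In alternative (A), Proposition \ref{kappa} gives $\kappa(\fa)+(n-3-d)\le\kappa_{n-3}$. With Proposition \ref{tanaka}, this proves $S(n)\le\kappa_{n-3}+n+2$. The lower bound for $S(n)$ follows from Lemmas \ref{degenerate} and \ref{lower}, and the bounds for $\kappa_{n-3}$ are in Proposition \ref{kappa}. Theorem \ref{general} is proved.

Now let $9\le n\le11$. By Proposition \ref{small}, the upper bound equals $32$, $46$ and $68$ respectively. By Lemma \ref{lower}, \eqref{fib} and Proposition \ref{fiftyfive}, it is attained by $\mathfrak F_n$, and for $n=11$ also by $\mathfrak E$. In particular, \eqref{model} with $\mathfrak k=\mathfrak{gl}_2$ is the full symmetry algebra of $\mathfrak E$. Together with Proposition \ref{class}, this proves item (3).

Suppose that $D$ attains the bound. By Proposition \ref{tanaka} it is flat near each regular point, and by \eqref{onlyA} its symbol $\fn$ there gives equality in (A). So $\fa$ is triangular and $\kappa(\fa)+(n-3-d)=\kappa_{n-3}$. The values in Proposition \ref{small} force $d=n-3$, and then either $\fb$ is abelian or $\fa=\fa^\sharp$. The ideal $I$ is $3$-dimensional, so it lies in degrees $-1$ and $-2$. It therefore meets the subalgebra generated by $X$ and $Y$ trivially, and $\fn\cong\fn(\fa)$. This proves items (1) and (2). \qed

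\begin{remark}
For $n=8$, the three alternatives of Proposition \ref{structure} give the bounds $25$, $24$ and $29$. This recovers the inequality $S(8)\le29$ of \cite{DDZ} without the computer calculation used there.
\end{remark}

\section{Symbols Close to the Fibonacci Model}\label{s:long}

\begin{lemma}\label{defect}
For a triangular symbol, $\kappa(\fa)\le\Fib_{m+3}+\binom{d+\delta}{\delta}^2$.
\end{lemma}

\begin{proof}
The Poincar\'e--Birkhoff--Witt filtration gives $\operatorname{gr}P=\Sym(\fb)/J$. The ideal $J$ contains all $E(t)^2$ and is closed under the Poisson bracket.

\smallskip
\textbf{The total degree is at most $d$.} We follow Nadel's method of estimating multiplicities along chains of curves \cite{Na}. The space $P^*$ consists of the polynomial functions on $\exp\fb$ that are affine along all lines $s\mapsto g\exp(sE(t))$. It is preserved by right-invariant differential operators. Suppose that $f\in P^*$ vanishes to order at least $k$ at $g$. Then its right-invariant derivatives of order at most $k-2$ vanish along each of these lines through $g$, so $f$ vanishes to order at least $k-1$ along them. Since $V$ generates $\fb$, the endpoints of chains of $d$ such lines starting at the identity contain an open set. Hence no nonzero $f\in P^*$ vanishes to order greater than $d$ at the identity. This means that $\Sym(\fb)/J$ vanishes in degrees above $d$.

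\smallskip
\textbf{The degree in $V$.} Put $\cZ=[\fb,\fb]$. Let $J'$ be spanned by the components of highest degree in $V$ of the homogeneous elements of $J$. It is a bigraded ideal of $\Sym(\cZ)\otimes\Sym(V)$ with the same Hilbert series as $J$, and it contains all $E(t)^2$. For $j\ge2$, induction shows that the iterated Poisson bracket of $E(t_1)^2,\dots,E(t_j)^2$ equals
\[
2^j\,[E(t_1),[E(t_2),\dots,E(t_j)]\cdots]\;E(t_1)\cdots E(t_j)
\]
plus terms of lower degree in $V$. So the displayed element lies in $J'$.

Let $\Sigma_j(t_1,\dots,t_r)\subset\fb^j$ be spanned by the $j$-fold brackets of the $E(t_i)$ with distinct indices. The polynomials $p$ of Section \ref{ss:functional} then have zero derivative along $\Sigma_j(t_1,\dots,t_r)$. Suppose that $\fb^j\ne0$. The generic dimension of $\Sigma_j$ is positive for $r=j$. If it is the same for $r$ and $r+1$, then generically
\[
\Sigma_j(t_1,\dots,t_r)=\Sigma_j(t_1,\dots,t_{r+1})=\Sigma_j(t_2,\dots,t_{r+1}).
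\]
By symmetry this space is then independent of all the $t_i$, so it equals $\fb^j$. Hence $\Sigma_j=\fb^j$ generically once $r\ge j-1+\dim\fb^j$, and in particular once $r>\delta$.

Thus a monomial involving $\cZ$ is nonzero modulo $J'$ only if its degree in $V$ is at most $\delta$ and its total degree is at most $d$. There are at most $\binom d\delta\binom{d+\delta}\delta$ such monomials. The monomials not involving $\cZ$ span a space of dimension at most $\Fib_{m+3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
Let $\fn$ be the symbol at $x$. By Proposition \ref{tanaka} and \eqref{onlyA}, we may assume alternative (A). Put $m=m(\fa)$ and $\delta=d-m-1$. The elements $(\ad v)^iw$ with $m\le i\le k$ are independent and lie in $I$. So $k+1-m\le n-d$, which gives $\delta\le n/20$. Therefore
\[
\binom{d+\delta}{\delta}\le20^{\delta}\Big(\frac{21}{20}\Big)^{n+\delta}\le\Big(21^{1/20}\cdot\frac{21}{20}\Big)^n<\Big(\frac32\Big)^{n/2}.
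\]
If $m\le n-5$, then Lemmas \ref{degenerate} and \ref{defect} yield
\[
\dim\fg(\fn)\le\Fib_{n-2}+(3/2)^n+2n<\Fib_{n-1}
\]
for large $n$. Otherwise $m=n-4$, $d=n-3$ and $\delta=0$. Then $\kappa(\fa)\le\Fib_{n-1}$ by Lemma \ref{degenerate} and \eqref{fib}, and (A) gives the required bound. In the case of equality, $\fa$ is triangular and $\fb$ is abelian. As in Section \ref{s:model}, $\fn\cong\fn(\fa)$, and $D$ is equivalent to $\mathfrak F_n$ near $x$.
\end{proof}

\end{document}
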